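# Two stages suffice: optimal sequential survey design for log-Gaussian Cox processes and other latent Gaussian models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In surveys with count data, the information provided by a site depends on the unknown intensity, so a design can gain by reacting to the observations. The best sequential design solves a dynamic program over posterior distributions of a random field. We determine its value asymptotically, both for the expected Kullback–Leibler divergence and for the average predictive variance. The result holds for every Gaussian process prior with continuous paths on a compact domain, and it covers Poisson, negative binomial, logistic and zero-inflated observations. The optimal value is that of a clairvoyant planner who knows the Fisher information at every site and solves a convex Gaussian design problem. A small pilot survey followed by one batch of independent sites attains this value. For any $\varepsilon>0$ and large $n$, this design with $(1+\varepsilon)n$ sites is more informative than every sequential design with $n$ sites. Continuity of the paths cannot be weakened to boundedness. For Matérn priors we obtain explicit inclusion probabilities and the exact saving over fixed designs.

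**Keywords:** sequential design; survey design; Bayesian inference; Kullback–Leibler information; log-Gaussian Cox process; latent Gaussian model.

## 1 Introduction

The basic design problem of geostatistics is to choose where a random field is measured so that it can be predicted well. When the field and the errors are Gaussian, posterior variances do not depend on the observed values, and choosing the sites sequentially gains nothing. Counts behave differently. In a log-Gaussian Cox process (LGCP), the precision of an observation grows with the intensity at its site, and this intensity is what the survey is meant to recover.

Liu and Vanhatalo (2018) studied model-based design for LGCPs under the average predictive variance (APV) and the expected Kullback–Leibler (KL) divergence. They proposed rejection sampling with an inclusion probability built from the prior or from earlier surveys, and supported it numerically. They left the choice of this probability open and noted that formal optimization is often infeasible. The full problem is harder still, since each site may be chosen in the light of all earlier counts. It is currently approached through myopic rules (Houlsby et al., 2011; Chipeta et al., 2016) or numerically trained policies (see Huan et al., 2024).

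Asymptotically optimal sequential designs are known in two settings. With a fixed finite number of parameters, they imitate the locally optimal designs of Chernoff (1953). See Paninski (2005) and Kujala (2016) for information criteria, and Chaudhuri et al. (2015) for a two-stage method. For nonparametric regression on an interval, Efromovich (1996, 2008) obtained sharp minimax constants and sequential designs; see also Zhao and Yao (2012). For Gaussian process priors with non-Gaussian data, the normal approximation of Chaloner and Verdinelli (1995) is in common use, and general bounds on the information are available (Aras et al., 2019; Li et al., 2024; Doumbouya et al., 2026). We know of no result that identifies the optimal sequential value. One obstacle is that total variation bounds for the Laplace approximation require the squared dimension to be small compared with $n$ (Katsevich, 2023), whereas a continuous prior can have effective dimension $n^{1-o(1)}$.

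In this work, we solve the sequential problem asymptotically for every continuous Gaussian prior. We assume no smoothness, stationarity or eigenvalue decay, and the likelihood need not be log-concave. The use of a pilot estimate in a locally optimal design is classical. What is new is that the resulting design cannot be improved upon in this generality.

Section 2 describes the models, Section 3 the design criteria and Section 4 their properties. Section 5 presents the two-stage design and the main theorem. Section 6 treats Matérn fields, and Section 7 concludes. Proofs are in the appendices.

## 2 Log-Gaussian Cox processes and related models

The study domain $\mathcal D$ is a compact metric space, for example a region in space and time. The latent function is $f=\mu+f_0$. Here $\mu$ is continuous, and $f_0$ is a centred Gaussian process with continuous paths and covariance $k\not\equiv0$. This includes the separable and additive priors of Liu and Vanhatalo (2018). We write $H$ for the reproducing kernel Hilbert space of $k$, $|\cdot|$ for its norm, and $k_x=k(x,\cdot)$.

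A visit to $x$ produces an observation with density $p(y\mid f(x))$, independently of other visits given $f$. Sites may be revisited. In the discretized LGCP, $y$ is Poisson with mean $\lambda(x)=e^{f(x)}$. In general, let $W(y,t)=-\partial_t^2\log p(y\mid t)$, and let $E_t$ denote expectation under $p(\cdot\mid t)$. We assume the following.

- **(O1)** The density is positive and three times continuously differentiable in $t$. The Fisher information satisfies $\iota(t)=E_t(\partial_t\log p)^2=E_tW>0$, and $\log\iota$ is Lipschitz.
- **(O2)** $W$ is bounded below, and $\sup_tE_tZ^q<\infty$ for every $q\ge1$, where
$$Z(y,t)=\iota(t)^{-1}\sup_{|u-t|\le1}\big(|W(y,u)|+|\partial_uW(y,u)|\big).$$
- **(O3)** Some statistic $\tau(y)$ has a mean $m(t)$ with $m'(t)\ge e^{-C(1+|t|)}$, and $E_t|\tau|^q\le e^{C_q(1+|t|)}$ for every $q\ge 1$.

For the Poisson model, $W=\iota=e^t$ and $\tau(y)=y$. The same $\tau$ works for the negative binomial and zero-inflated Poisson models with log link, and for the binomial model with logit link. Student-$t$ regression is covered with $\tau=\arctan$.

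## 3 Design criteria

### 3.1 Expected utility and loss of a sequential design

A *sequential design* $d_n$ chooses each of the sites $x_1,\dots,x_n$, possibly at random, as a function of the earlier sites and observations. A *fixed design* lists the sites in advance. We denote all collected data by $Y$. The two criteria are
$$U_{\rm KL}(d_n)=E\,{\rm KL}\big(\mathbb P(f\in\cdot\mid Y)\,\|\,\mathbb P(f\in\cdot)\big),\qquad L_{\rm APV}(d_n)=E\int{\rm Var}\{\psi(f(z))\mid Y\}\,Q(dz).$$
Here $Q$ is a finite measure with $\int k(z,z)\,Q(dz)>0$. The function $\psi$ has a positive derivative with $\log\psi'$ Lipschitz. The choices $\psi(t)=t$ and $\psi(t)=e^t$ give the APV of the latent function and of the intensity. We write $U$ for either $U_{\rm KL}$ or $-L_{\rm APV}$.

### 3.2 The Gaussian criteria

For a finite measure $\nu$ on $\mathcal D$, put
$$T_\nu=\int k_x\otimes k_x\,\nu(dx),\qquad \Sigma_\nu=(I+T_\nu)^{-1},\qquad c_\nu(x,z)=\langle k_x,\Sigma_\nu k_z\rangle,\qquad v_\nu(z)=c_\nu(z,z).$$
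Then $c_\nu$ is the posterior covariance after Gaussian observations with precision measure $\nu$. Their information gain and effective dimension are
$$G(\nu)=\tfrac12\log\det(I+T_\nu),\qquad \mathcal N(\nu)=\int v_\nu\,d\nu\le2G(\nu).$$
For a continuous function $g$, the following table defines a Gaussian utility $\Phi_g$, its derivative $A_{g,\nu}(x)$ in the direction of a point mass at $x$, and a scale $R_g$.

| | $\Phi_g(\nu)$ | $A_{g,\nu}(x)$ | $R_g(\nu)$ |
|---|---|---|---|
| KL | $G(\nu)$ | $v_\nu(x)/2$ | $\mathcal N(\nu)$ |
| APV | $-\int\psi'(g)^2v_\nu\,dQ$ | $\int\psi'(g(z))^2c_\nu(x,z)^2\,Q(dz)$ | $-\Phi_g(\nu)$ |

For a probability measure $\xi$ on $\mathcal D$, let
$$V_n(g,\xi)=\Phi_g\big(n\,\iota(g)\,\xi\big),\qquad V_n(g)=\max_\xi V_n(g,\xi).$$
We call $V_n(f)$ the *clairvoyant value*. It is obtained by a planner who knows the weights $\iota(f)$ and $\psi'(f)$ and treats the data as Gaussian.

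Errors are measured against $s_n(\xi)=R_0(n\xi)$. We set $s_n=\max_\xi s_n(\xi)$ for KL and $s_n=\min_\xi s_n(\xi)$ for APV.

## 4 Properties of the Gaussian criteria

From here on, $C$ and $c$ are positive constants that depend only on the model and the criterion.

**Lemma 1.**

(a) $G$ is concave and increasing in $\nu$, $v_\nu(z)$ is convex and decreasing, and $\mathcal N$ is increasing. For $t\ge1$,
$$v_{t\nu}\ge v_\nu/t,\qquad \mathcal N(t\nu)\le t\mathcal N(\nu),\qquad \tfrac12\mathcal N(\nu)\log t\le G(t\nu)-G(\nu)\le\tfrac12\mathcal N(t\nu)\log t.$$

(b) If $\nu/t\le\nu'\le t\nu$ and $\|g-h\|_\infty\le\log t$, then
$$|\Phi_h(\nu')-\Phi_g(\nu)|\le(t^C-1)R_g(\nu),\qquad R_h(\nu')\le t^CR_g(\nu).$$
In particular, $R_g(n\iota(g)\xi)$ is within a factor $e^{C(1+\|g\|_\infty)}$ of $s_n(\xi)$.

(c) We have $\int A_{g,\nu}\,d\nu\le R_g(\nu)$. A maximizer $\xi_g$ of $V_n(g,\cdot)$ exists. For $\nu=n\iota(g)\xi_g$, we have $R_g(\nu)\le e^{C(1+\|g\|_\infty)}s_n$ and
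$$n\,\iota(g(x))\,A_{g,\nu}(x)\le\int A_{g,\nu}\,d\nu\qquad\text{for all }x\in\mathcal D.\tag{1}$$

See Appendix A for the proof. Finding $\xi_g$ is thus a convex problem, and (1) is its optimality condition in the sense of Kiefer and Wolfowitz (1960).

## 5 Survey designs

### 5.1 The two-stage design

Let $\rho(x,x')=|k_x-k_{x'}|$ be the canonical distance of the prior. Continuity of the paths allows us to choose $\epsilon_n>0$ with $\epsilon_n^2\log n\to0$ such that $J\le n^{1/4}$ open $\rho$-balls of radius $\epsilon_n$ cover $\mathcal D$ (Appendix B). Let $\zeta_j$ be their centres, and let $\chi_j$ be a continuous partition of unity subordinate to them. Put $M_n=(\log n)^{2/3}$. The design proceeds as follows.

1. Visit each $\zeta_j$ exactly $r=\lceil\sqrt n\rceil$ times. This pilot uses $n_0=Jr\le2n^{3/4}$ observations.
2. Find the point of $[-M_n,M_n]$ at which $m$ is closest to the average of $\tau$ at $\zeta_j$. Round it to a multiple $\hat t_j$ of $1/n$, and set $\hat g=\mu+\sum_j\chi_j\,(\hat t_j-\mu(\zeta_j))$.
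3. Compute $\hat\xi=\xi_{\hat g}$.
4. Draw the remaining $n-n_0$ sites independently from $\hat\xi$.

When $\hat\xi$ has a bounded density, step 4 is the rejection sampling of Liu and Vanhatalo (2018) with uniform proposals. We denote the design by $d_n^*$.

### 5.2 Optimality among all sequential designs

**Theorem 1.** *Let the prior have continuous paths, and assume (O1)–(O3). The infimum and supremum below run over all sequential designs with $n$ sites, and $n\to\infty$.*

(a) *For the average predictive variance,*
$$\inf_{d_n}L_{\rm APV}(d_n)\;\sim\;L_{\rm APV}(d_n^*)\;\sim\;E\min_\xi\int\psi'(f)^2\,v_{n\iota(f)\xi}\,dQ.$$

(b) *For the KL divergence, both $\sup_{d_n}U_{\rm KL}(d_n)$ and $U_{\rm KL}(d_n^*)$ equal*
$$E\max_\xi\tfrac12\log\det\big(I+T_{n\iota(f)\xi}\big)+o(s_n).$$

(c) *For every $\varepsilon>0$ and all large $n$,*
$$U_{\rm KL}\big(d^*_{\lceil(1+\varepsilon)n\rceil}\big)>\sup_{d_n}U_{\rm KL}(d_n).$$

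The error in (b) is always of smaller order than the main term, and for smooth priors it is much smaller. For a prior of finite rank, for example, the main term grows like $\log n$ and the error is $o(1)$. This precision is what gives (c).

The proof (Appendices B–E) rests on two observations. First, (1) is a pointwise bound, so it controls every site that a sequential design might choose. Second, the criteria require only a relative bound on the posterior covariance, which holds on a small uniform ball around $\hat g$ whatever the effective dimension.

The same lemmas show that the value of adaptation is an interchange of maximum and expectation.

**Corollary 1.** *For either criterion, the best sequential design has utility $E\max_\xi V_n(f,\xi)+o(s_n)$, and the best fixed design has utility $\max_\xi EV_n(f,\xi)+o(s_n)$.*

The assumption on the prior cannot be relaxed to boundedness.

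**Proposition 1.** *For every $M$ there is a Gaussian prior on a compact metric space, with continuous covariance and bounded paths, such that for Poisson observations and all large $n$,*
$$E\sup_\xi G(n\lambda\xi)\ge M\sup_{d_n}U_{\rm KL}(d_n).$$

See Appendix F for the proof.

## 6 Case study on Matérn fields

Let $\mathcal D\subset\mathbb R^d$ be the closure of a bounded Lipschitz domain, let $Q$ be Lebesgue measure on it, and let the observations be Poisson. Let $k(x,x')=\int e^{i\omega\cdot(x-x')}\varphi(\omega)\,d\omega$ be a Matérn covariance with variance $\sigma^2$ and smoothness $\alpha>0$, so that $\varphi(\omega)\sim\varphi_0|\omega|^{-2\alpha-d}$. Put
$$\beta=\frac{2\alpha}{2\alpha+d},\qquad c_*=\int_{\mathbb R^d}\frac{d\omega}{(2\pi)^d+|\omega|^{2\alpha+d}/\varphi_0},$$
and define $a$, $b$ and $c_0$ as follows.

| Criterion | $a$ | $b$ | $c_0$ | $a/(1-b)$ |
|---|---|---|---|---|
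| KL | $1-\beta$ | $1-\beta$ | $c_*/(2-2\beta)$ | $d/(2\alpha)$ |
| APV of $f$ | $-\beta$ | $-\beta$ | $-c_*$ | $-2\alpha/(4\alpha+d)$ |
| APV of $\lambda$ | $2-\beta$ | $-\beta$ | $-c_*$ | $(2\alpha+2d)/(4\alpha+d)$ |

**Theorem 2.** *The best sequential utility is asymptotic to*
$$c_0\,n^b\,E\Big(\int_{\mathcal D}\lambda^{a/(1-b)}\Big)^{1-b}.$$
*It is attained by a two-stage design whose inclusion probability is proportional to $\exp\{a\hat g(x)/(1-b)\}$. The best fixed utility is asymptotic to $c_0n^b\big(\int_{\mathcal D}(E\lambda^a)^{1/(1-b)}\big)^{1-b}$.*

See Appendix G for the proof. With a regular pilot grid, this design involves neither the variance nor the range of the prior, so it is optimal for all their values at once. For the APV of $f$ the exponent is negative, so large surveys should give extra effort to sites of low intensity.

Suppose that $\mu$ is constant, and dilate $\mathcal D$ after letting $n\to\infty$. By the mean ergodic theorem, the factor by which a fixed design must enlarge its sample to match the two-stage design tends to
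$$\exp\Big\{\frac{a^2\sigma^2}{2(1-b)}\Big\}.$$
For $d=2$, $\alpha=3/2$ and $\sigma^2=2$, this is $1.31$ for KL, $1.25$ for the APV of $f$, and $3.40$ for the APV of $\lambda$.

## 7 Discussion and conclusion

For latent Gaussian models with continuous paths, the dynamic program of sequential design reduces asymptotically to one convex problem. A single revision of the design can save a substantial fraction of the survey. Further revisions bring no gain at the precision of Theorem 1.

The results are asymptotic, and we give no rate of convergence. The pilot was chosen to work for every prior and is not tuned for small surveys. The hyperparameters are treated as known, and all visits have the same cost. Probit and complementary log-log links violate (O1). Hierarchical priors and travel costs are natural next problems.

## Appendix A: Tools and proof of Lemma 1

A quantity is *negligible* if it is $O(n^{-q})$ for every $q$. For KL we have $s_n\ge c$. For APV, the bound $v_{n\xi}(z)\ge k(z,z)/(1+Cn)$ gives $s_n\ge c/n$. Negligible terms are therefore $o(s_n)$. We use four known results.

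**(F1)** (Ledoux and Talagrand, 1991, Chapters 2–3.) For an orthonormal basis $(e_j)$ of $H$, the series $f_0=\sum\theta_je_j$ converges uniformly, and the $\theta_j$ are independent standard normal. The covering numbers of $(\mathcal D,\rho)$ satisfy $\epsilon^2\log N(\epsilon)\to0$. Also, $E\sup_{\rho(x,x')\le\epsilon}|f_0(x)-f_0(x')|\to0$ as $\epsilon\to0$. The supremum of a bounded centred Gaussian process with variances at most $s^2$ exceeds its mean by $t$ with probability at most $e^{-t^2/(2s^2)}$.

**(F2)** (Stam, 1959; Dembo et al., 1991.) A density on $\mathbb R^\ell$ with finite second moment, entropy $\mathsf h$ and Fisher information matrix $\mathcal J$ satisfies $\frac\ell2\log(2\pi e)-\mathsf h\le\frac12\log\det\mathcal J$.

**(F3)** (Brascamp and Lieb, 1976.) If $B\succ0$, a density proportional to $e^{-\langle\theta,B\theta\rangle/2}$ times a log-concave function has covariance at most $B^{-1}$.

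**(F4)** (Minsker, 2017, Theorem 3.1 with its proof, and Section 3.2.) Let $X_i$ be independent, centred, self-adjoint Hilbert–Schmidt operators, and let $\mathcal V=\sum EX_i^2$. If $\|X_i\|\le u$, $\|\mathcal V\|\le u$ and $2u\le t^2\le1$, then
$$\mathbb P\Big(\Big\|\sum X_i\Big\|>t\Big)\le14\,u^{-1}\,{\rm tr}(\mathcal V)\,e^{-t^2/(4u)}.$$

**Proof of Lemma 1.** The map $\nu\mapsto T_\nu$ is linear and monotone. The log-determinant is concave and increasing, the inverse is operator convex and decreasing, and $\mathcal N(\nu)={\rm tr}(I-\Sigma_\nu)$. The inequalities in (a) follow from $I+T_\nu\preceq I+tT_\nu\preceq t(I+T_\nu)$ and $dG(t\nu)/d\log t=\mathcal N(t\nu)/2$. Part (b) follows from (a), since $\log\psi'$ and $\log\iota$ are Lipschitz.

The first claim of (c) is immediate for KL. For APV it follows from
$$\int c_\nu(x,z)^2\,\nu(dx)=\langle k_z,\Sigma_\nu T_\nu\Sigma_\nu k_z\rangle\le v_\nu(z).$$
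A maximizer exists by weak compactness, because $x\mapsto k_x\otimes k_x$ is continuous in trace norm. The bound on $R_g(\nu)$ follows from (b). For APV we also use that $\xi_g$ minimizes $R_g(n\iota(g)\xi)$. Differentiating $V_n(g,(1-t)\xi_g+t\delta_x)$ at $t=0$ gives (1). ∎

## Appendix B: The pilot

By (F1), $\log N(\eta/\sqrt{\log n})=o(\log n)$ for each $\eta>0$. Letting $\eta$ decrease slowly gives the sequence $\epsilon_n$ of Section 5.1.

**Lemma 2.** *There is a sequence $\delta_n\to0$ such that the event $S=\{\|f-\hat g\|_\infty\le\delta_n\}$ fails with negligible probability.*

**Proof.** By (F1), the event $\|f\|_\infty>M_n$ has negligible probability. Outside it, condition on $f$, and note that $e^{CM_n}=n^{o(1)}$. By (O3) and the moment inequality for independent sums, the average of $\tau$ at $\zeta_j$ differs from $m(f(\zeta_j))$ by more than $n^{-1/5}$ with probability at most $n^{-q/20+o(1)}$, for every $q\ge2$. The lower bound on $m'$ then gives $\max_j|\hat t_j-f(\zeta_j)|\le n^{-1/6}$, except with negligible probability. Next,
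$$\|f-\hat g\|_\infty\le\sup_{\rho(x,x')\le\epsilon_n}|f_0(x)-f_0(x')|+\max_j|\hat t_j-f(\zeta_j)|.$$
Choose $t_n\to0$ with $t_n^2/(\epsilon_n^2\log n)\to\infty$. By (F1), the mean of the supremum tends to zero, and it is exceeded by $t_n$ with negligible probability. ∎

Below, $\Gamma$ denotes a nonnegative random variable whose moments are all bounded in $n$, and $\gamma_n$ denotes one that tends to zero in every $L^q$. Both are functions of $f$ and the pilot data. They do not depend on the design being evaluated, and they may change from line to line.

We always have $\|\hat g\|_\infty\le M_n+C$. Lemma 2 therefore gives $e^{C\|\hat g\|_\infty}\le\Gamma$ and $e^{C\|f-\hat g\|_\infty}\le1+\gamma_n$. By Lemma 1,
$$|V_n(f,\xi)-V_n(\hat g,\xi)|\le\gamma_ns_n(\xi),\qquad|V_n(f)-V_n(\hat g)|\le\gamma_ns_n.\tag{2}$$
The estimate $\hat g$ takes finitely many values, so choices based on it are measurable.

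## Appendix C: An upper bound for every design

We apply the inequalities of Efroimovich and van Trees (see Aras et al., 2019; Gill and Levit, 1995) with a reference operator determined by the pilot.

**Lemma 3.** *Let the pilot be followed by any sequential design with $n$ sites. Let $\nu$ be a finite measure determined by $\hat g$, and put $A=A_{\hat g,\nu}$ and $W_i=W(y_i,f(x_i))$. The utility of the combined data satisfies*
$$U\le E\Big[\Phi_{\hat g}(\nu)-\int A\,d\nu+\sum_iW_iA(x_i)+\gamma_nR_{\hat g}(\nu)\Big],\tag{3}$$
*where the sum includes the pilot observations.*

**Proof.** Let $P$ be the projection onto the span of $e_1,\dots,e_\ell$. Write $\theta=(\theta_1,\dots,\theta_\ell)$, and let $\theta'$ be the remaining coordinates. Let $\varrho$ be the density of $\theta$ given $(Y,\theta')$. The rule that selects the sites does not involve $f$. Hence $\varrho$ is proportional to $e^{-|\theta|^2/2}\prod_ip(y_i\mid f(x_i))$.

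By (O1) and (O2), $|\nabla\log\varrho|^2$ and $\|\nabla^2\log\varrho\|$ have finite expectation, so they are almost surely $\varrho$-integrable. Integration by parts gives the Fisher information matrix of $\varrho$ on the range of $P$:
$$\mathcal J=I+\sum_iE_\varrho[W_i]\,Pk_{x_i}\otimes Pk_{x_i}.$$

*KL.* Let $B=I+PT_\nu P$ on the range of $P$. Since $\theta$ and $\theta'$ are independent, the mutual information satisfies $I(\theta;Y)\le I(\theta;Y\mid\theta')$. By (F2) and concavity of the log-determinant,
$$I(\theta;Y)\le\tfrac12E\log\det\mathcal J\le\tfrac12E\big[\log\det B+{\rm tr}\,B^{-1}(\mathcal J-B)\big].$$
As $\ell\to\infty$, the left side tends to $U_{\rm KL}$. Also $\frac12\log\det B\to G(\nu)$, and $\langle Pk_x,B^{-1}Pk_x\rangle\to v_\nu(x)$ boundedly. This gives (3).

*APV.* Let $u$ be a $Y$-measurable element of the range of $P$, and let $\bar\psi=E[\psi(f(z))\mid Y]$. Expand $E_\varrho(\psi(f(z))-\bar\psi+\partial_u\log\varrho)^2\ge0$ and integrate the cross term by parts. Taking expectations gives
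$$E\,{\rm Var}\{\psi(f(z))\mid Y\}\ge E\Big[2\psi'(f(z))u(z)-|u|^2-\sum_iW_i\,u(x_i)^2\Big].$$
Take $u=\psi'(\hat g(z))P\Sigma_\nu k_z$ and let $\ell\to\infty$. We have $|\Sigma_\nu k_z|^2=v_\nu(z)-\int c_\nu(x,z)^2\nu(dx)$. Integrating over $Q$ gives (3) with the last term
$$2\int\psi'(\hat g)\big(\psi'(\hat g)-\psi'(f)\big)v_\nu\,dQ\le\gamma_nR_{\hat g}(\nu).\qquad∎$$

## Appendix D: A lower bound for two-stage designs

**Lemma 4.** *Let $\hat\xi$ be any probability measure determined by $\hat g$. The design that draws $n-n_0$ independent sites from $\hat\xi$ after the pilot satisfies, up to a negligible term,*
$$U\ge E\big[V_n(\hat g,\hat\xi)-\gamma_ns_n(\hat\xi)\big].$$

**Proof.** Put $\nu_0=n^{1/3}\sum_j\delta_{\zeta_j}$. Since $v_{\nu_0}(\zeta_j)\le n^{-1/3}$, the triangle inequality gives
$$\sup_xv_{\nu_0}(x)\le\kappa_n:=(\epsilon_n+n^{-1/6})^2=o(1/\log n).$$
Choose $K_n\to\infty$ with $K_n\le n$, and $\eta_n\to0$, such that $K_n\kappa_n\log n=o(\eta_n^2)$.

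*Step 1: curvature of the likelihood.* For each observation define
$$W_i^-=\inf\{W(y_i,u):|u-\hat g(x_i)|\le\delta_n\}.$$
This is a function of the data. On $S$, with $t=f(x_i)$ and $Z_i=Z(y_i,t)$,
$$W_i-2\delta_n\iota(t)Z_i\le W_i^-\le W_i,\qquad|W_i^-|\le\iota(t)Z_i.\tag{4}$$

Given $f$, the left sides of (4) at a pilot site are independent and identically distributed. Their mean is at least $\iota(t)/2$, and their $q$th absolute moments are at most $C_q\iota(t)^q$. Moreover, $r\iota(t)/4\ge n^{1/3}$ when $\|f\|_\infty\le M_n$. Hence, except with negligible probability,
$$\sum_{\text{pilot visits to }\zeta_j}W_i^-\ge n^{1/3}\qquad\text{for every }j.\tag{5}$$

For the second stage, put $w_i=\min(W_i^-,K_n)$. By (O2), $|w_i|\le K_n$. Condition on $f$ and the pilot data, and assume that $S$ holds. The pairs $(x_i,w_i)$ are then independent and identically distributed. Write $\bar w(x)=E[w_i\mid x_i=x]$ and $\iota=\iota(f(x))$. From (4) and $(\iota Z-K_n)_+\le\iota^2Z^2/K_n$,
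$$\iota\,(1-C\delta_n-C\iota/K_n)\le\bar w(x)\le\iota.\tag{6}$$

If $\iota\le K_n/(4C)$, this gives $\bar w(x)\ge\iota/2$. Otherwise, (4) and the Paley–Zygmund inequality show that $W_i^-\ge\iota/2$ with conditional probability at least $c$. Since $W$ is bounded below, it follows that $\bar w(x)\ge cK_n-C\ge1$. In both cases $\bar w(x)\ge\min(\iota/2,1)$.

The negative part of $w_i$ is at most $\min(C,\iota Z_i)$. Combining these bounds with (6) and dominated convergence, we obtain
$$E[\,|w_i|\mid x_i=x]\le C\bar w(x),\qquad\iota(f)/(1+\gamma_n)\le\bar w\le\iota(f).\tag{7}$$
Put $\tilde\nu=(n-n_0)\bar w\,\hat\xi$. By (7) and Lemma 1(b), on $S$,
$$|\Phi_{\hat g}(\tilde\nu)-V_n(\hat g,\hat\xi)|\le\gamma_ns_n(\hat\xi),\qquad R_{\hat g}(\tilde\nu)\le\Gamma s_n(\hat\xi).\tag{8}$$

*Step 2: concentration.* Under the same conditioning, define $B$, $\hat B$ and $X$ by
$$B=I+T_{\nu_0}+T_{\tilde\nu},\qquad\hat B=I+T_{\nu_0}+\sum_{i>n_0}w_i\,k_{x_i}\otimes k_{x_i}=B^{1/2}(I+X)B^{1/2}.$$
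The operator $\hat B$ is a function of the data alone. The operator $X$ is a sum of independent centred terms. Since $|B^{-1/2}k_x|^2\le\kappa_n$, each term has norm at most $2K_n\kappa_n$. By (7), with $u=CK_n\kappa_n$,
$$EX^2\preceq u\,B^{-1/2}T_{\tilde\nu}B^{-1/2}\preceq uI,\qquad E\,{\rm tr}X^2\le u\,\mathcal N(\tilde\nu)\le Cun^2.\tag{9}$$
By (F4), the event $\|X\|>\eta_n$ has negligible probability.

Let $\mathcal A$ be the event that (5) holds, $\hat B\succeq I/2$, and $\mathbb P(S\mid Y)\ge1/2$. It is determined by the data. We have $\mathbb P(\mathbb P(S\mid Y)<1/2)\le2\mathbb P(S^c)$. Hence the event $\mathcal A\cap S\cap\{\|X\|\le\eta_n\}$ fails with negligible probability.

*Step 3: the restricted posterior.* Fix data in $\mathcal A$. Let $L\subset H$ be a finite-dimensional subspace containing all the $k_{x_i}$. Let $\theta\in L$ represent $f_0$ on $L$, so that $\langle\theta,k_x\rangle=f_0(x)$ whenever $k_x\in L$. Given $Y$ and $S$, the density of $\theta$ is proportional to
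$$e^{-|\theta|^2/2}\;\prod_ip(y_i\mid f(x_i))\;\;\mathbb P_{\rm prior}\big(\|f-\hat g\|_\infty\le\delta_n\mid\theta\big),$$
where $\hat g$ is held fixed in the last factor.

That factor is log-concave in $\theta$, because the ball is convex and Gaussian measures are log-concave (Borell, 1974). It vanishes unless $|f(x_i)-\hat g(x_i)|\le\delta_n$ for all $i$. On this convex set, (5) and the definition of $w_i$ show that the negative logarithm of the first two factors has Hessian at least $\hat B$. By (F3),
$${\rm Cov}(\theta\mid Y,S)\preceq\hat B^{-1}\quad\text{on }L.\tag{10}$$

*Step 4: APV.* Predict $\psi(f(z))$ by $E[\psi(f(z))\mid Y,S]$ on $\mathcal A$, and by zero otherwise. This predictor is bounded by $n^{o(1)}$. Its expected squared error outside $\mathcal A\cap S$ is therefore negligible.

On $S$, the value $f(z)$ lies in an interval on which $\psi$ has Lipschitz constant at most $e^{C\delta_n}\psi'(\hat g(z))$. Applying (10) with $k_z\in L$ gives, on $\mathcal A$,
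$${\rm Var}\{\psi(f(z))\mid Y,S\}\le e^{C\delta_n}\psi'(\hat g(z))^2\langle k_z,\hat B^{-1}k_z\rangle.$$
When $\|X\|\le\eta_n$, we have $\hat B^{-1}\preceq(1-\eta_n)^{-1}\Sigma_{\tilde\nu}$. On the rest of $\mathcal A\cap S$, we have $\hat B^{-1}\preceq2I$, and the contribution is negligible. The posterior mean is the best predictor. Hence, up to a negligible term,
$$L_{\rm APV}\le(1+o(1))\,E\big[1_S\,R_{\hat g}(\tilde\nu)\big].$$
Now (8) proves the claim.

*Step 5: KL.* Let $L$ be the span of the $k_{x_i}$, and let $\ell\le n$ be its dimension. Orthonormalize the $k_{x_i}$ in the order of observation. The data collected before a new direction appears depend on $f$ only through the earlier coordinates. Each new coordinate is therefore standard normal and independent of the past. It follows that $E|\theta|^2=E\ell$ and $E|\theta|^4\le3n^2$.

The divergence of the posterior from the prior equals the divergence of the posterior of $\theta$ from the standard normal law $\pi_L$ on $L$. It is at least the posterior mean of $\log(d\pi'/d\pi_L)$, for any law $\pi'$ chosen from the data (Barber and Agakov, 2003). On $\mathcal A$, take $\pi'=N(\hat\theta,\hat B^{-1})$ with $\hat\theta=E[\theta\mid Y,S]$. Otherwise take $\pi'=\pi_L$. Then
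$$2U_{\rm KL}\ge E\Big[1_{\mathcal A}\big(\log\det\hat B+|\theta|^2-\langle\theta-\hat\theta,\hat B(\theta-\hat\theta)\rangle\big)\Big].$$

By (10), the quadratic form contributes at most $E\ell$ on $\mathcal A\cap S$. On $\mathcal A$ we have $\|\hat B\|\le Cn^2$ and $|\hat\theta|^2\le2E[|\theta|^2\mid Y]$. By Cauchy–Schwarz, its contribution on $\mathcal A\setminus S$ is negligible. Similarly, $E[1_{\mathcal A}|\theta|^2]$ differs negligibly from $E\ell$. Thus $2U_{\rm KL}\ge E[1_{\mathcal A}\log\det\hat B]$ up to a negligible term.

On $S\cap\{\|X\|\le\eta_n\}$, the inequality $\log(1+x)\ge x-x^2$ for $x\ge-1/2$ gives
$$\log\det\hat B\ge2G(\tilde\nu)+{\rm tr}X-{\rm tr}X^2.$$
The left side is bounded by a power of $n$ on $\mathcal A$, and the right side is so bounded on $S$. Up to a negligible term, we therefore have
$$2U_{\rm KL}\ge E\big[1_S\big(2G(\tilde\nu)+{\rm tr}X-{\rm tr}X^2\big)\big].$$
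The term ${\rm tr}X$ has conditional mean zero. By (8) and (9), ${\rm tr}X^2$ has conditional mean at most $\gamma_ns_n(\hat\xi)$. Finally, (8) replaces $G(\tilde\nu)$ by $V_n(\hat g,\hat\xi)$, and removing $1_S$ has a negligible cost. ∎

## Appendix E: Proofs of Theorem 1 and Corollary 1

Let $Z^*$ be the maximum of $Z(y_i,f(x_i))$ over the pilot observations. By (O2), each of its $L^q$ norms is $O(n^{1/16})$. Hence $n^{-1/8}Z^*\le\gamma_n$.

**Theorem 1(a) and (b).** Let $d_n$ be any sequential design. Adding the pilot data cannot reduce its utility. Apply Lemma 3 with $\nu=n\iota(\hat g)\xi_{\hat g}$.

For each of the $n$ observations of $d_n$, the conditional mean of $W_i$ given $f$, the earlier data and $x_i$ is $\iota(f(x_i))$. By (1),
$$E\sum_{d_n}W_iA(x_i)=E\sum_{d_n}\iota(f(x_i))A(x_i)\le E\Big[(1+\gamma_n)\int A\,d\nu\Big].$$
Again by (1), the pilot terms sum to at most
$$(1+\gamma_n)\frac{n_0}{n}Z^*\int A\,d\nu\le\gamma_n\int A\,d\nu.$$
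Lemma 1(c) gives $\int A\,d\nu\le R_{\hat g}(\nu)\le\Gamma s_n$. Thus (3) and (2) yield, uniformly over $d_n$,
$$U(d_n)\le EV_n(\hat g)+o(s_n)=EV_n(f)+o(s_n).$$

Conversely, $s_n(\xi_{\hat g})\le\Gamma s_n$, so Lemma 4 and (2) give $U(d_n^*)\ge EV_n(f)-o(s_n)$. This proves (b). For APV, Lemma 1(b) shows that $-EV_n(f)$ is of exact order $s_n$, which proves (a).

**Theorem 1(c).** Let $\nu=n\iota(f)\xi_f$, and let $\nu'=n\iota(f)\xi$ for an arbitrary $\xi$. By monotonicity and (1),
$$\mathcal N(\nu')\le\mathcal N(\nu+\nu')\le\int v_\nu\,d(\nu+\nu')\le2\mathcal N(\nu).$$
Hence $\mathcal N(\nu)\ge\frac12e^{-C(1+\|f\|_\infty)}s_n$. For $n'=\lceil(1+\varepsilon)n\rceil$, Lemma 1(a) gives
$$EV_{n'}(f)-EV_n(f)\ge c\,s_n\log(1+\varepsilon),\qquad s_{n'}\le(n'/n)s_n.$$
The claim now follows from (b). ∎

**Corollary 1.** Only the statement on fixed designs remains. Apply Lemma 4 with a deterministic maximizer $\xi$ of $EV_n(f,\xi)$, for which $s_n(\xi)\le Cs_n$ by Lemma 1(b). The sites are then independent of the observations, so some realization is a fixed design that does at least as well. With (2), this gives the lower bound.

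For the upper bound, let $\xi^1$ be the empirical distribution of a fixed design, and let $\xi^0$ be uniform on the pilot sites. Apply Lemma 3 with
$$\nu=n\iota(\hat g)\big(\xi^1+n^{-1/8}\xi^0\big).$$
The terms of the design have expectation $E\int nA\,\iota(f)\,d\xi^1\le E[(1+\gamma_n)\int A\,d\nu]$. The pilot terms sum to at most $(1+\gamma_n)n_0n^{-7/8}Z^*\int A\,d\nu\le\gamma_n\int A\,d\nu$.

Let $\xi$ be $\xi^1+n^{-1/8}\xi^0$ normalized to mass one. Lemma 1 gives $U\le EV_n(f,\xi)+o(1)s_n(\xi)$, uniformly over the design. For KL, $s_n(\xi)\le s_n$. For APV, $s_n(\xi)\le C|EV_n(f,\xi)|$, and $|\max_\xi EV_n(f,\xi)|\le Cs_n$. The upper bound follows in both cases. ∎

## Appendix F: Proof of Proposition 1

Let $\mathcal D=\{1,2,\dots,\infty\}$ be the one-point compactification of the positive integers. Put $f(\infty)=0$ and $f(j)=\sigma_j\theta_j$, where $\sigma_j^2=\sigma^2/\log(j+1)$ and the $\theta_j$ are independent standard normal. The covariance is continuous, and the paths are almost surely bounded.

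With probability tending to one, at least $n$ indices $j<n^2$ satisfy $\theta_j\ge\sqrt{\log n}$. At these indices, $f(j)\ge\sigma/\sqrt2$ and $\sigma_j^2\ge\sigma^2/(2\log n)$. Taking $\xi$ uniform on $n$ of them gives
$$E\sup_\xi G(n\lambda\xi)\ge(1-o(1))\,e^{\sigma/\sqrt2}\,\frac{\sigma^2n}{4\log n}.$$

Now take any sequential design, and let $n_j$ be its number of visits to $j$. The posterior is a product over the sites. By (F2), the divergence at site $j$ is at most
$$\tfrac12\log\big(1+n_j\sigma_j^2E[\lambda(j)\mid Y]\big)+\tfrac12E[\theta_j^2-1\mid Y].$$
The value at a newly visited site is independent of the past. The second terms, summed over the visited sites, therefore have mean zero.

Choose $\eta\in(0,1/2)$ such that $E[\lambda(j)1_{\lambda(j)>2}]\le n^{-2\eta}$ for all $j>\sqrt n$ and large $n$. At most $2n^{1-\eta}$ sites have $j\le\sqrt n$ or $n_j>n^\eta$. Since $Ee^{\|f\|_\infty}<\infty$, their first terms contribute $O(n^{1-\eta}\log n)$ in expectation. By $\log(1+x)\le x$, the remaining first terms contribute at most
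$$\frac{\sigma^2}{\log n}\Big(2n+n^\eta\,E\sum_{\text{visited }j>\sqrt n}\lambda(j)1_{\lambda(j)>2}\Big)\le\frac{\sigma^2}{\log n}\big(2n+n^{1-\eta}\big).$$
The ratio in the proposition is thus at least $e^{\sigma/\sqrt2}/8-o(1)$, and $\sigma$ is arbitrary. ∎

## Appendix G: Proof of Theorem 2

We extend $\mu$ continuously and regard $f$ as a field on $\mathbb R^d$. Let $w\ge0$ be Riemann integrable with compact support and positive integral. By Widom (1963), the number of eigenvalues of $T_{w\,dx}$ above $t$ is asymptotic, as $t\to0$, to
$$(2\pi)^{-d}\,{\rm vol}\{(x,\omega):(2\pi)^dw(x)\varphi_0|\omega|^{-2\alpha-d}>t\}.$$
Summing over the eigenvalues gives
$$G(nw)\sim\frac{c_*}{2(1-\beta)}\,n^{1-\beta}\int w^{1-\beta}.\tag{11}$$

Let $h\ge0$ be Riemann integrable, with $w$ bounded away from zero where $h>0$. The functions $t\mapsto n^{\beta-1}G(n(w+th))$ are concave and converge to a differentiable limit near zero. Their derivatives at zero therefore converge as well:
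$$n^\beta\int h\,v_{nw}\,dx\to c_*\int h\,w^{-\beta}.\tag{12}$$
For each positive continuous density $q$ on $\mathcal D$, we conclude that $n^{-b}V_n(g,q)\to c_0\int_{\mathcal D}e^{ag}q^b$. By Hölder's inequality, the right side is maximal at $q_g\propto e^{ag/(1-b)}$.

We next show that no sequence $\xi_n$ does better. Let $\mathcal D^\epsilon$ be the closed $\epsilon$-neighbourhood of $\mathcal D$, and let $\mathcal D_\epsilon$ be the set of points at distance at least $\epsilon$ from the complement of $\mathcal D$. Let $\chi$ be a smooth even probability density supported in the ball of radius $\epsilon$. Stationarity and Lemma 1(a) give
$$G(\nu)\le G(\nu*\chi),\qquad\int(h*\chi)\,v_\nu\,dx\ge\int h\,v_{\nu*\chi}\,dx.$$

The densities $\xi_n*\chi$ are bounded and equicontinuous. Any subsequence therefore has a further subsequence along which they are bounded on $\mathcal D^\epsilon$ by one positive continuous function $q$ with $\int_{\mathcal D^\epsilon}q\le1+\epsilon$. Let $\Delta$ be the oscillation of $g$ over distances at most $\epsilon$ in $\mathcal D^\epsilon$, and put $h=e^{-2\Delta}\psi'(g)^21_{\mathcal D_\epsilon}$. Then
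$$(e^g\xi_n)*\chi\le e^{g+\Delta}q\,1_{\mathcal D^\epsilon},\qquad h*\chi\le\psi'(g)^21_{\mathcal D}.$$
By (11) and (12), along this subsequence,
$$\limsup n^{-b}V_n(g,\xi_n)\le c_0\,e^{\pm C\Delta}\int_{\mathcal D'}e^{ag}q^b.\tag{13}$$
Here the sign is positive and $\mathcal D'=\mathcal D^\epsilon$ for KL, while the sign is negative and $\mathcal D'=\mathcal D_\epsilon$ for APV. Applying Hölder's inequality and letting $\epsilon\to0$ gives
$$n^{-b}V_n(g)\to c_0\Big(\int_{\mathcal D}e^{ag/(1-b)}\Big)^{1-b}.$$

In particular, $s_n=O(n^b)$. Lemma 1(a) gives $|V_n(g,\xi)|\le e^{C\|g\|_\infty}|V_n(0,\xi)|$, so we may take expectations at $g=f$. Theorem 1 then yields the sequential value. The densities $q_{\hat g}$ and $q_f$ agree within a factor $1+\gamma_n$. Lemmas 1(b) and 4 therefore show that $\hat\xi=q_{\hat g}$ attains this value.

For deterministic $\xi_n$, the subsequence and $q$ in (13) do not depend on $g$. By Fatou's lemma, we may take the expectation of (13) before applying Hölder's inequality. This gives the upper bound for fixed designs, and $q\propto(E\lambda^a)^{1/(1-b)}$ attains it. Corollary 1 completes the proof. ∎
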